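# A Wiener criterion for intrinsic $p$-mean value properties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arroyo and Llorente solved the Dirichlet problem for the $p$-mean value property on balls of variable radius $\rho(x)$, and proved convergence to the $p$-harmonic solution, under a uniform exterior cone condition. We find the exact condition on the domain when $\rho\le\Lambda\operatorname{dist}(\cdot,\partial\Omega)^\beta$ for some $\beta>1$: a boundary point is regular for the mean value problem if and only if it satisfies Wiener's criterion for the $p$-Laplacian. This equivalence can fail for $\beta=1$. If $p>n$, or if the domain has exterior corkscrews, we prove existence and convergence with no quantitative restriction on the radius function. In these cases we also obtain an algebraic rate of convergence.

## 1. Introduction

Let $n\ge2$ and $2<p<\infty$. Let $\Omega\subset\mathbb R^n$ be a bounded domain, and put $d(x)=\operatorname{dist}(x,\partial\Omega)$. Write $\langle u\rangle_B$ for the mean of $u$ over $B$, and set
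$$
S_ru(x)=\tfrac12\Big(\sup_{\overline B(x,r)}u+\inf_{\overline B(x,r)}u\Big),\quad M_ru(x)=\langle u\rangle_{B(x,r)},\quad T_r=\frac{p-2}{n+p}S_r+\frac{n+2}{n+p}M_r .
$$
A *radius function* is a function $\rho\in C(\overline\Omega)$ with $0<\rho\le d$ in $\Omega$. Put $T_\rho u(x)=T_{\rho(x)}u(x)$ in $\Omega$ and $T_\rho u=u$ on $\partial\Omega$. Given $f\in C(\partial\Omega)$, we seek $u_\rho\in C(\overline\Omega)$ with
$$
T_\rho u_\rho=u_\rho\ \text{ in }\Omega,\qquad u_\rho=f\ \text{ on }\partial\Omega. \tag{D}
$$
We omit the classical case $p=2$, in which harmonic functions are fixed points of $T_\rho$.

Let $Hf$ be the $p$-harmonic Perron solution. A point $\xi\in\partial\Omega$ is *$p$-regular* if $Hf(x)\to f(\xi)$ as $x\to\xi$ for all continuous $f$. By the theorems of Maz'ya and Kilpeläinen–Malý [HKM, KM], this holds if and only if
$$
\int_0^1\left(\frac{\operatorname{cap}_p(\overline B(\xi,r)\setminus\Omega,\,B(\xi,2r))}{r^{n-p}}\right)^{1/(p-1)}\frac{dr}r=\infty. \tag{W}
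$$
We call $\xi$ *$\rho$-regular* if the iterates $\{T_\rho^kF\}_k$ are equicontinuous at $\xi$ for every $F\in C(\overline\Omega)$.

### Previous results

The best result on (D) that we know is due to Arroyo and Llorente [AL], who had earlier treated strictly convex domains [AL0]. They assume a uniform exterior cone condition and
$$
\lambda d^\beta\le\rho\le\Lambda d,\qquad \beta\ge1,\qquad \Lambda<1-\Big(\frac{p-2}{n+p}\Big)^{1/\beta}.
$$
They solve (D) by iteration. They also prove that $u_{\rho_\varepsilon}\to Hf$ uniformly if $\rho_\varepsilon/\varepsilon$ obeys these bounds. For other intrinsic means, solvability was reduced to the existence of barriers in [HR, CIMW]. In [CIMW] the barriers are constructed under an exterior sphere condition.

More is known for games with a constant step size [PS, MPR]. Convergence holds under a cone condition, for $p>n$, and in simply connected planar domains (Peres–Sheffield [PS]). It also holds under a measure density condition (Heino [He]) and a corkscrew condition (Lewicka [Le]). Peres and Sheffield treat general domains by a modified game whose step is reduced during play. They leave open whether every $p$-regular point is game-regular. Rates are known when the gradient does not vanish [PS], and for the gradient walk, which is built from the $p$-harmonic function itself [LP].

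### New results

**Theorem A.** *Let $\Omega$ be any bounded domain, $\beta>1$ and $\Lambda>0$. Let $\mathcal R$ be the class of radius functions with $\rho\le\Lambda d^\beta$.*

1. *For each $\rho\in\mathcal R$, a boundary point is $\rho$-regular if and only if it satisfies (W).*
2. *For each $\rho\in\mathcal R$, problem (D) is solvable for all $f$ if and only if (W) holds at every boundary point. In that case the solution is unique, and $T_\rho^kF\to u_\rho$ uniformly for every continuous extension $F$ of $f$. Moreover $u_\rho\to Hf$ uniformly as $\|\rho\|_\infty\to0$ in $\mathcal R$.*
3. *With no assumption on $\partial\Omega$, let $F\in C(\overline\Omega)$, $f=F|_{\partial\Omega}$, and let $K\subset\Omega$ be compact. Then $\limsup_{k\to\infty}\|T_\rho^kF-Hf\|_{L^\infty(K)}\to0$ as $\|\rho\|_\infty\to0$ in $\mathcal R$.*

**Theorem B.** *Assume one of the following.*

- *(i) $p>n$, and $\mathcal R$ is the class of all radius functions.*
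- *(ii) For some $c>0$, each set $B(\xi,r)\setminus\Omega$ with $\xi\in\partial\Omega$ and $r>0$ contains a ball of radius $cr$, and $\mathcal R$ is the class of all radius functions.*
- *(iii) The capacity ratio in (W) has a positive lower bound for all $\xi\in\partial\Omega$ and $r>0$, and $\mathcal R=\{\rho:\rho\le\Lambda_0d\}$, where $\Lambda_0=\Lambda_0(p,\Omega)>0$ is small enough.*

*Then (D) is uniquely solvable for all $f$ and all $\rho\in\mathcal R$, and both convergence statements of Theorem A(2) hold. If $f$ is Hölder continuous, there are $C,\nu>0$ such that*
$$\|u_\rho-Hf\|_\infty\le C\|\rho\|_\infty^{\nu}\qquad\text{for all }\rho\in\mathcal R.$$

**Proposition C.** *Let $p=n\ge3$, $\Omega=B(0,1)\setminus\{0\}$ and $\rho=\Lambda d$ with any $0<\Lambda<1$. Then (D) is solvable for all $f$, although (W) fails at $0$.*

Theorem B(ii) alone contains the existence and convergence theorems of [AL], and removes their quantitative restrictions on $\rho$. Theorem A answers the intrinsic analogue of the Peres–Sheffield question and proves the converse. By Proposition C, the equivalence does not extend to $\beta=1$. We do not settle the constant-step question, nor whether (W) remains sufficient when $\beta=1$ and $p\le n$.

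The proof of Theorem A has two main parts. A touching lemma shows that a solution of $-\Delta_pw=\sigma$ can be compared with discrete subsolutions, provided $\sigma$ dominates a small multiple of the scaled oscillation of the flux $|\nabla w|^{p-2}\nabla w$. We then construct such a $\sigma$ by a fixed point argument. The flux has almost one derivative in $L^1$, even across $\partial\Omega$. This lets us keep $\sigma$ so small that it does not affect boundary regularity.

## 2. Analytic tools

Put $A(z)=|z|^{p-2}z$, so that $\Delta_pv=\operatorname{div}A(\nabla v)$, and write $B_r=B(0,r)$. Differential equations and inequalities are understood weakly. We use the inequality
$$
(A(z)-A(z'))\cdot(z-z')\ge c(|z|+|z'|)^{p-2}|z-z'|^2\ge c|z-z'|^p. \tag{1}
$$
We also use the comparison principle and weak Harnack inequality [HKM], linear Schauder theory [GT], and the following results.

**Gradient regularity** [Di, To, Li]. Suppose $v\in W^{1,p}(B_1)$, $\|v\|_{L^1(B_1)}\le K$ and $|\Delta_pv|\le K$. Then $\|v\|_{C^{1,\alpha}(\overline B_{3/4})}\le C(n,p,K)$ for some $\alpha(n,p)\in(0,1)$. For a bounded solution in a ball with $C^{1,\alpha}$ Dirichlet data, the corresponding estimate holds up to the boundary, possibly with a smaller exponent.

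**Adams' trace inequality** [AH, §7.2]. Suppose $1<s<n$, $s<q<\infty$, and $\mu(B(x,r))\le r^{q(n-s)/s}$ for all balls. Then $\|z\|_{L^q(\mu)}\le C\|\nabla z\|_{L^s}$ for $z\in C_c^\infty(\mathbb R^n)$.

**Differentiability of the flux** (Avelin–Kuusi–Mingione [AKM]). Suppose $v\in W^{1,p}$ and $\Delta_pv$ is a finite signed measure in a neighbourhood of $\overline B_R$. Then, for $0<\tau<1$,
$$
\int_{B_{R/2}}\!\int_{B_{R/2}}\frac{|A(\nabla v(y))-A(\nabla v(z))|}{|y-z|^{n+1-\tau}}\,dy\,dz\le CR^{\tau}\Big(\frac1R\int_{B_R}|\nabla v|^{p-1}+|\Delta_pv|(B_R)\Big), \tag{2}
$$
with $C=C(n,p,\tau)$. This fractional Caccioppoli inequality is proved there for solutions obtained as limits of approximations. A $W^{1,p}$ solution is locally of this kind: mollifications of $\Delta_pv$ converge in $W^{-1,p'}$, so the corresponding solutions converge in $W^{1,p}$ by (1).

The next lemma is Stampacchia's truncation argument.

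**Lemma 1.** *Let $G$ be bounded and open, $q>p$, $\sigma\ge0$ and $\int_G\sigma\le K$. Assume $\|z\|_{L^q(\sigma\,dx)}\le K\|\nabla z\|_p$ on $W_0^{1,p}(G)$. If $w,w'\in W^{1,p}(G)$, $w-w'\in W^{1,p}_0(G)$ and $-\Delta_pw+\Delta_pw'=\lambda\sigma$ with $\lambda>0$, then*
$$0\le w-w'\le C(p,q,K)\,\lambda^{1/(p-1)}.$$

*Proof.* By homogeneity take $\lambda=1$. By comparison $z=w-w'\ge0$. For $k\ge0$ put $z_k=(z-k)_+$ and $\phi(k)=\int_{\{z>k\}}\sigma$. Testing with $z_k$ gives
$$\|z_k\|_{L^q(\sigma)}^p\le C\|\nabla z_k\|_p^p\le C\|z_k\|_{L^q(\sigma)}\phi(k)^{1-1/q}.$$
Thus $(k'-k)^q\phi(k')\le C\phi(k)^{(q-1)/(p-1)}$ for $k'>k$. The last exponent exceeds $1$, so Stampacchia's iteration gives $\phi(k_0)=0$ for some $k_0\le C$. Then $\nabla z_{k_0}=0$, and so $z\le k_0$. ∎

## 3. Reduction to a boundary estimate

The operator $T_\rho$ is monotone, fixes affine functions, and satisfies $T_\rho(au+b)=aT_\rho u+b$ for real $a,b$. It preserves $C(\overline\Omega)$, because $x\mapsto F(x+\rho(x)\,\cdot)$ is continuous into $C(\overline B_1)$.

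A *subsolution* is a bounded upper semicontinuous function with $u\le T_\rho u$. A *supersolution* is the negative of a subsolution. The following comparison argument is standard; compare [AL].

**Lemma 2.** *Let $X\subset\overline\Omega$ be compact and $G\subset X\cap\Omega$, with $\overline B(x,\rho(x))\subset X$ for $x\in G$. Let $u$ and $-v$ be bounded and upper semicontinuous on $X$. If $u\le T_\rho u$ and $v\ge T_\rho v$ on $G$, and $u\le v$ on $X\setminus G$, then $u\le v$ on $X$.*

*Proof.* Suppose $m=\max(u-v)>0$. Any maximum point $x$ lies in $G$. Since $S_{\rho(x)}u(x)-S_{\rho(x)}v(x)\le m$, we get $M_{\rho(x)}(u-v)(x)\ge m$. So $u-v=m$ a.e. in $B(x,\rho(x))$, and hence everywhere there by semicontinuity. The nonempty compact set of maximum points is therefore open in $\mathbb R^n$, which is impossible. ∎

For $\xi\in\partial\Omega$ put $F_\xi(x)=|x-\xi|^2$. By convexity $F_\xi\le T_\rho F_\xi$. Hence the functions $T_\rho^kF_\xi$ form a bounded increasing sequence of continuous subsolutions. Let
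$$b_{\xi,\rho}=\lim_{k\to\infty}T_\rho^kF_\xi\ge F_\xi.$$
This function is lower semicontinuous. It is fixed by $T_\rho$, since integrals, suprema and minima over compact balls commute with increasing limits of continuous functions.

If $F\in C(\overline\Omega)$ and $|F-F(\xi)|\le\eta$ on $\overline\Omega\cap B(\xi,t)$, monotonicity gives
$$
|T_\rho^kF-F(\xi)|\le\eta+2\|F\|_\infty t^{-2}\,b_{\xi,\rho}\qquad\text{for all }k. \tag{3}
$$
Consequently, *$\xi$ is $\rho$-regular if and only if $b_{\xi,\rho}(x)\to0$ as $x\to\xi$.*

Following Barles and Souganidis [BS], define
$$\overline u_\rho(x)=\limsup_{k\to\infty,\,y\to x}T_\rho^kF(y),\qquad \underline u_\rho(x)=\liminf_{k\to\infty,\,y\to x}T_\rho^kF(y).$$

**Lemma 3.** *For any radius function, $\overline u_\rho$ is a subsolution and $\underline u_\rho$ is a supersolution. Problem (D) is solvable for all $f$ if and only if all boundary points are $\rho$-regular. In that case the solution is unique, and $T_\rho^kF\to u_\rho$ uniformly for every continuous extension $F$ of $f$.*

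*Proof.* Choose $k_j\to\infty$ and $x_j\to x$ with $T_\rho^{k_j+1}F(x_j)\to\overline u_\rho(x)$. For $|z|\le1$ put
$$g_j(z)=T_\rho^{k_j}F(x_j+\rho(x_j)z),\qquad g(z)=\overline u_\rho(x+\rho(x)z).$$
Then $\limsup g_j(z_j)\le g(z)$ whenever $z_j\to z$. By compactness and Fatou's lemma, the upper limits of the supremum, infimum and mean of $g_j$ are at most the corresponding quantities for $g$. Thus $\overline u_\rho\le T_\rho\overline u_\rho$. The argument for $\underline u_\rho$ is symmetric.

If all boundary points are $\rho$-regular, then $\overline u_\rho=\underline u_\rho=f$ on $\partial\Omega$. Lemma 2 gives $\overline u_\rho=\underline u_\rho$ on $\overline\Omega$. So the iterates converge uniformly to a solution, which is unique by Lemma 2.

Conversely, let $u$ solve (D) with data $F_\xi$. Then $F_\xi\le u$ by Lemma 2, so $b_{\xi,\rho}\le u$ and $\xi$ is $\rho$-regular. ∎

## 4. A touching lemma

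Constants in this section depend only on $n$ and $p$. It is essential that they do not depend on the vector $a$ below.

**Lemma 4.** *There are $c_*\in(0,\frac12)$ and $N\ge1$ with the following property. Let $0<\theta\le1$, $E>0$ and $a\in\mathbb R^n$. Let $w\in W^{1,p}(B_R)\cap C(B_R)$ satisfy*
$$\theta E/R\le-\Delta_pw\le E/R\ \text{ in }B_R,\qquad \langle|A(\nabla w)-a|\rangle_{B_R}\le E.$$
*Let $u$ be bounded and upper semicontinuous in $B_R$. Suppose that for each $x\in B_{R/2}$ there is $r\in(0,c_*\theta^NR]$ with $u(x)\le T_ru(x)$. Then $u-w$ does not attain its supremum over $B_R$ at $0$.*

*Proof.* By scaling take $R=E=1$. Write
$$a=A(q),\qquad \ell(x)=q\cdot x,\qquad L=1+|q|,\qquad m=L^{2-p}.$$
Suppose the conclusion fails. After adding constants, $w-\ell$ has mean zero, $u\le w$, and $u(0)=w(0)$.

Let $B=B_{1/2}$, and let $h$ solve $-\Delta_ph=\theta/2$ in $B$ with $h=w$ on $\partial B$. Then $\min_{\partial B}w\le h\le w$.

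**Step 1: uniform estimates.** We claim that on $\overline B$
$$
|\nabla w-q|+|\nabla h-q|\le Cm,\qquad [\nabla h]_{C^\alpha}\le CL. \tag{4}
$$
By (1),
$$\int_{B_1}\big(|\nabla w-q|^{p-1}+|q|^{p-2}|\nabla w-q|\big)\le C.$$
Hence $\|w-\ell\|_{W^{1,1}(B_1)}\le Cm$. Testing with $w-h$ gives $\|\nabla(w-h)\|_{L^p(B)}\le C$. Gradient regularity bounds $w/L$ in $C^{1,\alpha}(\overline B_{3/4})$ and $h/L$ in $C^{1,\alpha}(\overline B)$. This proves (4) when $L\le L_0$, for any fixed $L_0$.

Let $v$ be $w-\ell$ on $B_{3/4}$, or $h-\ell$ on $B$. Then $\nabla v/L$ is bounded in $C^\alpha$ and is $O(1/L)$ in $L^1$. So we can fix $L_0\ge2$ such that $|\nabla v|\le L/4$ whenever $L>L_0$. In that case
$$|\operatorname{div}(\mathbf a\nabla v)|\le m,\qquad \mathbf a=\int_0^1DA\Big(\frac{q+t\nabla v}L\Big)dt,$$
and $\mathbf a$ is uniformly elliptic with bounded $C^\alpha$ norm. The linear interior estimate gives $\|w-\ell\|_{C^{1,\alpha}(\overline B)}\le Cm$. The linear global estimate then gives the same bound for $h-\ell$ [GT, §8.11]. This proves (4).

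**Step 2: strict separation.** We claim that
$$
w(0)-h(0)\ge m\epsilon/2,\qquad\text{where }\epsilon=c_1\theta^{2(p-1)}, \tag{5}
$$
if $c_1>0$ is small enough. Put $\tilde h=h+m\epsilon(1-4|x|^2)$ and $Z=(\tilde h-w)/m$. Then $Z=0$ on $\partial B$, $Z\le1$ and $|\nabla Z|\le C$. Moreover
$$|A(\nabla\tilde h)-A(\nabla h)|\le C\epsilon,\qquad (A(\nabla\tilde h)-A(\nabla w))\cdot\nabla Z\ge c|\nabla Z|^p.$$
The second inequality follows from (1). For $L\le L_0$ use $m\ge c$. For $L>L_0$ use $|\nabla w|\ge L/4$ and $|\nabla Z|\le C$.

For $k\ge0$ let $I(k)=\int_B(Z-k)_+$. Testing the difference of the equations with $(Z-k)_+$ gives, for a.e. $k$,
$$\frac\theta2I(k)\le\int_{\{Z>k\}}\big(C\epsilon|\nabla Z|-c|\nabla Z|^p\big)\le C\epsilon^{\frac p{p-1}}|\{Z>k\}|=-C\epsilon^{\frac p{p-1}}I'(k).$$
Therefore
$$I(\epsilon/4)\le C\exp\big(-c\theta\epsilon^{-1/(p-1)}\big)\le C\exp\big(-c\epsilon^{-1/(2p-2)}\big).$$
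If $Z(0)\ge\epsilon/2$, the Lipschitz bound gives $I(\epsilon/4)\ge c\epsilon^{n+1}$. For small $c_1$ these two bounds are incompatible, which proves (5).

**Step 3: doubling of variables.** Let $(\bar x,\bar y)$ maximize
$$\Phi(x,y)=(u-\ell)(x)-(h-\ell)(y)-\frac m{2\delta}|x-y|^2$$
over $\overline B\times\overline B$. From $\Phi(\bar x,\bar y)\ge\Phi(\bar x,\bar x)$ and (4) we get $|\bar x-\bar y|\le C\delta$. By (4) and (5),
$$m\epsilon/2\le\Phi(0,0)\le\Phi(\bar x,\bar y)\le(w-h)(\bar x)+Cm\delta\le Cm\big(\operatorname{dist}(\bar x,\partial B)+\delta\big).$$
Take $\delta=c_2\epsilon$ with $c_2$ small. Then both $\bar x$ and $\bar y$ are at distance greater than $\delta$ from $\partial B$.

For $|z|\le\delta$, maximality gives $u(\bar x+z)-u(\bar x)\le h(\bar y+z)-h(\bar y)$. Let $r$ be the radius associated with $\bar x$ by the hypothesis. If $r\le\delta$, it follows that
$$
T_rh(\bar y)\ge h(\bar y). \tag{6}
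$$

**Step 4: a lower bound for the gradient at $\bar y$.** Put $g=|\nabla h(\bar y)|/L\le C$. The paraboloid
$$P(y)=\text{const}+\ell(y)-m|\bar x-y|^2/(2\delta)$$
touches $h$ from below at $\bar y$. Hence $-\Delta_pP(\bar y)\ge\theta/2$. Indeed, otherwise the comparison principle would give $P-|y-\bar y|^4+t^4\le h$ in a small ball $B(\bar y,t)$, which is false at $\bar y$.

Since $-\Delta_pP(\bar y)=(n+p-2)g^{p-2}/\delta$, we obtain
$$g\ge c(\theta\delta)^{1/(p-2)}.$$

Let $s=c_3\min(\delta,g^{1/\alpha})$ with $c_3$ small. By (4), $Lg/2\le|\nabla h|\le2Lg$ on $B(\bar y,s)$. So $h$ is smooth there, and with $e=\nabla h/|\nabla h|$,
$$
\Delta h+(p-2)D^2h\,e\cdot e=-\frac{\theta m}2\Big(\frac{|\nabla h|}L\Big)^{2-p}\le-c\theta m. \tag{7}
$$
After rescaling this ball to unit size, the coefficients have bounded $C^\alpha$ norm. Schauder's estimate for $h-\ell$ gives, on $B(\bar y,s/2)$,
$$\|D^2h\|_\infty+s^\alpha[D^2h]_{C^\alpha}\le Cm(s^{-1}+g^{2-p}).$$
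Thus $\|D^2h\|_{C^\alpha}\le mK$ there, where $K=Cs^{-\alpha}(s^{-1}+g^{2-p})$.

**Step 5: Taylor expansion** (compare [PS, §2.2]). Let $J=D^2h(\bar y)$ and $e=e(\bar y)$. For $|z|\le1$ we have $e\cdot z\le1-|z-e|^2/2$. Therefore
$$rLg\,e\cdot z+\frac{r^2}2Jz\cdot z\le rLg+\frac{r^2}2Je\cdot e+\frac{r^3|J|^2}{2Lg}.$$
Use this to bound the supremum in $S_rh(\bar y)$, and bound the infimum by the value at $\bar y-re$. The mean of the quadratic Taylor term is $r^2\operatorname{tr}J/(2n+4)$. For $r\le s/4$, (7) now gives
$$T_rh(\bar y)-h(\bar y)\le mr^2\big(-c\theta+CKr^\alpha+CK^2r/g\big).$$
Each of $\delta$, $g$, $s$ and $1/K$ is bounded below by a constant times a fixed power of $\theta$. So, for suitable $c_*$ and $N$, the condition $r\le c_*\theta^N$ implies $r\le s/4$ and makes the right side negative. This contradicts (6). ∎

**Lemma 5.** *There are $c,C,N'>0$ with the following property. Let $G\subset\Omega$ be an open set contained in a ball of radius $R$. Let $h$ be bounded and $p$-harmonic in $G$, and let $u$ be a subsolution for $T_\rho$. If $0<s<1$ and $\rho\le cs^{N'}R$ on $G$, then*
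$$\sup_G(u-h)\le\sup\{(u-h)(x):x\in G,\ \operatorname{dist}(x,\partial G)\le sR\}+Cs\|h\|_\infty.$$

*Proof.* By scaling it suffices to treat $R=1$ and $|h|\le1$, with error $Cs$. Write $d_G=\operatorname{dist}(\cdot,\partial G)$ on $G$.

In $G'=\{d_G>s/4\}$ solve $-\Delta_pw=s^{p-1}$ with $w-h\in W_0^{1,p}(G')$. Lemma 1 and Sobolev's inequality give $0\le w-h\le Cs$.

If $d_G(x_0)>s$, then $|\nabla w|\le C/s$ on $B(x_0,s/4)$. So Lemma 4 applies on this ball with $a=0$, $E=Cs^{1-p}$ and $\theta=cs^{2p-1}$. Hence the maximum of $u-w$ on the compact set $\{d_G\ge s/2\}$, if that set is nonempty, is attained where $d_G\le s$. ∎

**Corollary 6.** *Suppose that every $\xi\in\partial\Omega$ is $p$-regular and satisfies*
$$
\lim_{x\to\xi}\ \sup_{\rho\in\mathcal R}b_{\xi,\rho}(x)=0 \tag{8}
$$
*for a family $\mathcal R$ of radius functions. Then $u_\rho\to Hf$ uniformly as $\|\rho\|_\infty\to0$ in $\mathcal R$.*

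*Proof.* The solutions exist by Lemma 3. Apply Lemma 5 to $\pm u_\rho$ and $\pm Hf$. With constants depending also on $\Omega$ and $f$, this gives for small $s$
$$
\|u_\rho-Hf\|_\infty\le\sup_{\{d\le s\}}|u_\rho-Hf|+Cs\qquad\text{if }\|\rho\|_\infty\le cs^{N'}. \tag{9}
$$
By (3), (8) and compactness of $\partial\Omega$, the supremum tends to $0$ with $s$, uniformly in $\rho\in\mathcal R$. ∎

## 5. Construction of comparison functions

In this section $2<p\le n$, $0\in\partial\Omega$ and $\operatorname{diam}\Omega\le1$. Put $F(x)=|x|^2$ and $D=B_{1000}$. For open $U\subset\Omega$, let $h_U$ be the $p$-harmonic function in $U$ with $h_U-F\in W_0^{1,p}(U)$, extended by $F$ to $D$. By comparison, $F\le h_U\le h_\Omega\le1$ in $\Omega$.

**Lemma 7.** *Let $0\le\sigma\in L^1(D)\cap W^{-1,p'}(D)$. Suppose $w-F\in W_0^{1,p}(U)$ and $-\Delta_pw=\sigma$ in $U$. Extend $w$ by $F$. Then $-\Delta_pw\le\sigma$ in $D$. In particular, $\Delta_ph_U\ge0$ in $D$.*

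*Proof.* Since $\Delta_pF\ge0$, we have $w\ge F$. Let $0\le\phi\in C_c^\infty(D)$ and $\chi=\min(1,j(w-F))$. Test the equation for $w$ with $\phi\chi$, test $-\Delta_pF\le0$ with $\phi(1-\chi)$, and add. The term $\int\phi\,(A(\nabla w)-A(\nabla F))\cdot\nabla\chi$ is nonnegative, so
$$\int\big(\chi A(\nabla w)+(1-\chi)A(\nabla F)\big)\cdot\nabla\phi\le\int\sigma\phi.$$
Let $j\to\infty$, and use that $\nabla w=\nabla F$ a.e. on $\{w=F\}$. ∎

**Proposition 8.** *Given $\beta>1$, $\Lambda>0$ and $0<\eta\le1$, there is $d_0=d_0(n,p,\beta,\Lambda,\eta)\in(0,1)$ with the following property. Consider either of the cases*

- *(I) $U=\Omega$ and $w_0=h_\Omega$;*
- *(II) $U\subset\Omega$ is any open set and $w_0=-h_U$.*

*Then there is $w\in C(U)$ such that:*

- *(a) $w_0\le w\le w_0+\eta$ in $U$.*
- *(b) Let $u$ be a subsolution for any radius function $\rho\le\Lambda d^\beta$. If $x_0\in\Omega$, $d(x_0)<d_0$ and $B=B(x_0,d(x_0)/5)\subset U$, then $u-w$ does not attain its supremum over $B$ at $x_0$.*
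- *(c) In case (I), if $h_\Omega(x)\to0$ as $x\to0$, then $w(x)\to0$ as $x\to0$.*

*Proof.* Fix $\tau=\min\{\frac12,\frac{\beta-1}{4N}\}$, with $N$ from Lemma 4. Constants $c,C$ now depend only on $n,p,\tau$.

**Step 1: a compact set of sources.** Functions vanishing outside $\Omega$ form a Banach space under the Morrey norm
$$\|\sigma\|=\sup_{x\in\mathbb R^n,\ r>0}r^{p-n-\tau}\int_{B(x,r)}|\sigma|.$$
Since $\Omega\subset B_1$, it suffices to take $r\le1$ and $|x|\le2$ in the supremum. There is $q>p$ such that
$$
\|z\|_{L^q(|\sigma|dx)}\le C\|\nabla z\|_p\qquad\text{for }z\in W_0^{1,p}(D),\ \|\sigma\|\le1. \tag{10}
$$
For $p<n$ this is Adams' inequality with $s=p$ and $q=p(n-p+\tau)/(n-p)$. For $p=n$, take $s<n$ so close to $n$ that $q=s\tau/(n-s)>n$, and use Hölder's inequality.

Partition $\Omega$ into the maximal dyadic cubes $Q$ satisfying $\operatorname{dist}(Q,\mathbb R^n\setminus\Omega)\ge100r_Q$, where $r_Q=\operatorname{diam}Q$. Then $100r_Q\le d\le202r_Q$ on $Q$. Let $B_Q$ be the concentric ball of radius $50r_Q$. These balls lie in $\Omega$ and have bounded overlap.

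For $0<\epsilon\le1$ define the convex set
$$\mathcal C=\Big\{\sigma=\sum_Qt_Q\mathbf 1_Q:\ t_Q\ge0,\ \Big\|\sum_Qr_Q^{-\tau}t_Q\mathbf 1_Q\Big\|\le\epsilon\Big\}.$$
Every $\sigma\in\mathcal C$ satisfies $\|\sigma\|\le\epsilon$ and
$$
\Big\|\sum_{r_Q<\delta}t_Q\mathbf 1_Q\Big\|\le\delta^\tau\qquad(\delta>0). \tag{11}
$$
Only finitely many cubes have $r_Q\ge\delta$, and each coefficient $t_Q$ is bounded on $\mathcal C$. By Fatou's lemma, $\mathcal C$ is closed under coefficientwise limits. Hence $\mathcal C$ is compact in norm.

Put $G=\Omega$ in case (I) and $G=D$ in case (II). For $\sigma\in\mathcal C$ let $w_\sigma$ be the solution of
$$-\Delta_pw_\sigma=-\Delta_pw_0+\sigma\ \text{ in }G,\qquad w_\sigma-w_0\in W_0^{1,p}(G),$$
extended by $w_0$ to $D$. It exists by (10) and convex minimization. By (1) and (10),
$$\|\nabla(w_\sigma-w_{\sigma'})\|_p^{p-1}\le C\|\sigma-\sigma'\|.$$
By Lemma 1 we can fix $\epsilon=\epsilon(n,p,\tau,\eta)$ so that $w_0\le w_\sigma\le w_0+\eta$ for all $\sigma\in\mathcal C$. In both cases $-\Delta_pw_\sigma=\sigma$ in $U$. As $\sigma$ is locally bounded there, $w_\sigma$ is continuous in $U$.

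**Step 2: oscillation of the flux.** Put
$$E_Q(\sigma)=\big\langle|A(\nabla w_\sigma)-\langle A(\nabla w_\sigma)\rangle_{B_Q}|\big\rangle_{B_Q}.$$
This is a continuous function of $\sigma\in\mathcal C$. We claim that
$$
\Big\|\sum_Qr_Q^{\tau-1}E_Q(\sigma)\mathbf 1_Q\Big\|\le C. \tag{12}
$$
Let $v=w_\sigma$ in case (I) and $v=-w_\sigma$ in case (II). Then $|v|\le C$. By Lemma 7, $\mu=\sigma+\Delta_pv$ is a nonnegative measure in $D$.

Let $|x|\le2$ and $R\le208$. Let $\zeta$ be a standard cutoff for $B(x,R)$ in $B(x,2R)$. Testing $-\Delta_pv\le\sigma$ with $(v+\|v\|_\infty)\zeta^p$ gives
$$\int_{B(x,R)}|\nabla v|^p\le CR^{n-p}.$$
Testing $\mu$ with $\zeta$ then gives $\mu(B(x,R))\le CR^{n-p}$ for $R\le104$. So, for these radii,
$$
\frac1R\int_{B(x,R)}|\nabla v|^{p-1}+|\Delta_pv|(B(x,R))\le CR^{n-p}. \tag{13}
$$

Now fix $B(x,r)$ with $|x|\le2$ and $r\le1$. If $r_Q>r$, then (13) gives $r_Q^{\tau-1}E_Q\le Cr_Q^{\tau-p}\le Cr^{\tau-p}$. Such cubes therefore contribute at most $Cr^{n-p+\tau}$ to the integral over $B(x,r)$.

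If $r_Q\le r$ and $Q$ meets $B(x,r)$, then $B_Q\subset B(x,52r)$ and
$$|Q|\,r_Q^{\tau-1}E_Q\le C\int_{B_Q}\int_{B_Q}\frac{|A(\nabla v(y))-A(\nabla v(z))|}{|y-z|^{n+1-\tau}}\,dy\,dz.$$
By bounded overlap, and by (2) and (13) with $R=104r$, the sum over these cubes is also at most $Cr^{n-p+\tau}$. This proves (12).

**Step 3: the fixed point.** We have $\|\mathbf 1_\Omega\|\le C$. By (12), for a small $\kappa=\kappa(n,p,\tau,\eta)>0$ the continuous map
$$\sigma\longmapsto\kappa\sum_Qr_Q^\tau\big(1+r_Q^{\tau-1}E_Q(\sigma)\big)\mathbf 1_Q$$
sends $\mathcal C$ into itself. Schauder's theorem gives a fixed point $\sigma=\sum t_Q\mathbf 1_Q$. Put $w=w_\sigma$. Then (a) holds, and
$$
t_Q>\kappa\,r_Q^{2\tau-1}E_Q(\sigma)\ge0\qquad\text{for all }Q. \tag{14}
$$

**Step 4: proof of (b).** Write $d=d(x_0)$, $a=\langle A(\nabla w)\rangle_B$ and $E=\langle|A(\nabla w)-a|\rangle_B$. Suppose $Q$ meets $B(x_0,d/100)$. Then
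$$\frac{0.99\,d}{202}\le r_Q\le\frac{1.01\,d}{100},\qquad Q\subset B(x_0,d/10),\qquad B\subset B_Q.$$
In particular $E\le CE_Q$.

Test $-\operatorname{div}(A(\nabla w)-a)=\sigma$ with a cutoff for $B(x_0,d/10)$ in $B$. This gives $t_Q\le CE/d$, and so $E>0$. Together with (14), we obtain
$$c\kappa d^{2\tau}E/d\le-\Delta_pw\le CE/d\qquad\text{in }B(x_0,d/100).$$
Thus $w$ satisfies the hypotheses of Lemma 4 on this ball, with $CE$ in place of $E$ and $\theta=c\kappa d^{2\tau}$.

On this ball $\rho\le\Lambda(2d)^\beta$. Since $\beta>1+2\tau N$, this is at most $c_*\theta^Nd/100$ when $d<d_0$, for a suitable $d_0=d_0(n,p,\beta,\Lambda,\eta)$. Lemma 4 now gives (b).

**Step 5: proof of (c).** Let $\sigma'=\sum_{r_Q\ge\delta}t_Q\mathbf 1_Q\in\mathcal C$. By (11) and Lemma 1,
$$w\le w_{\sigma'}+C\delta^{\tau/(p-1)}.$$
Where $\sigma'\ne0$ we have $w_0\ge|x|^2\ge\delta^2$. Hence $w_{\sigma'}\le w_0+1\le(1+\delta^{-2})w_0$ there.

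The function $z=(w_{\sigma'}-(1+\delta^{-2})w_0)_+$ satisfies $0\le z\le w_{\sigma'}-w_0$, so it lies in $W_0^{1,p}(\Omega)$. Also $\int z\sigma'=0$. Testing with $z$ gives $z=0$. Therefore
$$\limsup_{x\to0}w(x)\le C\delta^{\tau/(p-1)}.$$
Since $\delta$ is arbitrary and $w\ge0$, this proves (c). ∎

## 6. Proof of Theorem A

If $p>n$, then (W) always holds, and Theorem A follows from Theorem B(i) and Lemma 3. Theorem B is proved independently in §7. So let $p\le n$.

Fix $\xi\in\partial\Omega$. After a translation and a dilation, which only changes $\Lambda$, we are in the setting of §5 with $\xi=0$. Write $h=h_\Omega$ and $b=b_{0,\rho}$. By the barrier characterization [HKM, Ch. 9], the origin is $p$-regular if and only if $h(x)\to0$ as $x\to0$.

### Sufficiency of (W)

Take $w$ and $d_0$ from Proposition 8, case (I), with $\eta=1$. Fix $\rho\in\mathcal R$ and $k$. The function $u=d_0^2\,T_\rho^kF$ is a continuous subsolution.

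Since $w\ge F$, the upper limit of $u-w$ is at most $0$ at every boundary point. Where $d\ge d_0$ we have $u\le d_0^2\le|x|^2\le w$. So a positive supremum of $u-w$ would be attained at an interior point with $d<d_0$, contrary to (b). Hence $u\le w$, and
$$b_{0,\rho}\le d_0^{-2}w\quad\text{in }\Omega,\qquad\text{for all }\rho\in\mathcal R.$$
By (c), *the uniform estimate (8) holds at every $p$-regular point.* In particular, such a point is $\rho$-regular.

### Necessity of (W)

Suppose that $b(x)\to0$ as $x\to0$, but $a:=\limsup_{\Omega\ni x\to0}h(x)>0$.

The weak Harnack inequality gives $c_0=c_0(n,p)\in(0,1)$ with the following property. If $V\ge0$ and $-\Delta_pV\ge0$ in $B(\zeta,12t)$, and $V\ge a$ a.e. in $B(\zeta,t)$, then $V\ge c_0a$ a.e. in $B(\zeta,3t)$.

We choose parameters in the following order.

- Put $\eta=c_0a/10$, and take $d_0$ from Proposition 8.
- Choose $R\le d_0$ with $4R^2\le\eta$ and $h\le a+\eta$ in $\Omega\cap B_{2R}$.
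- Choose $x_0\in\Omega\cap B_R$ with $h(x_0)>a-\eta$ and $b(x_0)\le R^2/2$.
- Put $U=\{x\in\Omega:d(x)>t\}$, where $t<\min(R/20,d(x_0)/2)$ is so small that $h_U(x_0)>a-\eta$.

The last choice is possible because the spaces $W_0^{1,p}(U)$ increase to a dense subspace of $W_0^{1,p}(\Omega)$ as $t\downarrow0$. Thus the energy minimizers $h_U$ converge to $h$ in $W^{1,p}$, and locally uniformly by interior regularity.

Put $V=a+\eta-h_U$. By Lemma 7, $-\Delta_pV\ge0$ in $D$. Also $V\ge0$ in $B_{2R}$, and $V\ge a$ on $B_{2R}\setminus U$. Balls $B(\zeta,t)$ with $\zeta\in\partial\Omega$ do not meet $U$. Hence
$$
V\ge c_0a\qquad\text{on }U\cap B_R\cap\{d\le2t\}. \tag{15}
$$

Take $w$ from Proposition 8, case (II), and put $W=a+\eta+w$. Then $V\le W\le V+\eta$ in $U$. The function
$$u=c_0a(1-b/R^2)$$
is a subsolution. It satisfies $u\le c_0a$ everywhere and $u\le0$ outside $B_R$.

Consider the compact set $X=\{x\in\Omega:|x|\le3R/2,\ d(x)\ge3t/2\}\subset U$. Suppose $u-W$ has a positive maximum on $X$, attained at $x_1$. Then $|x_1|<R$, and $d(x_1)>2t$ by (15). Thus $B(x_1,d(x_1)/5)\subset X$ and $d(x_1)<d_0$, contrary to (b).

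So $u\le W$ on $X$. At $x_0$ this gives
$$\tfrac12c_0a\le u(x_0)\le W(x_0)\le3\eta=\tfrac3{10}c_0a,$$
a contradiction. Part (1) is proved.

### Parts (2) and (3)

Part (2) follows from part (1), Lemma 3, estimate (8) and Corollary 6.

For part (3), let $F\in C(\overline\Omega)$ now be arbitrary. Take $\rho_j\in\mathcal R$ with $\|\rho_j\|_\infty\to0$, and put
$$u^*(x)=\limsup_{j\to\infty,\,y\to x}\overline u_{\rho_j}(y).$$
This function is bounded and upper semicontinuous. We show that it is $p$-subharmonic.

Let $G\Subset\Omega$ be open, and let $g\in C(\overline G)$ be $p$-harmonic in $G$ with $u^*\le g$ on $\partial G$. Given $\eta>0$, compactness gives $\overline u_{\rho_j}\le g+\eta$ on a fixed neighbourhood of $\partial G$ in $\overline G$, for all large $j$. Apply Lemma 5 with $s$ small, and let $j\to\infty$. Letting $s,\eta\to0$ gives $u^*\le g$ in $G$, as required.

By (3) and (8), $\limsup_{x\to\xi}u^*(x)\le f(\xi)$ at every $p$-regular $\xi$. The irregular points form a set of zero $p$-capacity, by the Kellogg property [HKM, Ch. 9]. Changing continuous boundary data on a set of zero capacity changes neither the upper nor the lower Perron solution [BBS]. Hence $u^*\le Hf$.

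By symmetry, the corresponding lower limit of $\underline u_{\rho_j}$ is at least $Hf$. Therefore $\overline u_{\rho_j}$ and $\underline u_{\rho_j}$ converge to $Hf$ locally uniformly. This implies part (3). ∎

## 7. Proofs of Theorem B and Proposition C

In each case of Theorem B, (W) holds at every boundary point. We may assume $\operatorname{diam}\Omega\le1$. It suffices to find $C,\gamma>0$ such that
$$
b_{\xi,\rho}(x)\le C|x-\xi|^\gamma\qquad(\xi\in\partial\Omega,\ \rho\in\mathcal R). \tag{16}
$$
Indeed, Lemma 3 and Corollary 6 then give existence, uniqueness and convergence.

If $f$ is Hölder continuous, apply (3) to a Hölder extension of $f$, with $t=|x-\xi|^{\gamma/4}$. This gives $|u_\rho(x)-f(\xi)|\le C|x-\xi|^{\gamma'}$ for some $\gamma'\in(0,1)$. The limit $Hf$ satisfies the same bound. Then (9) gives the rate, with $\nu=\gamma'/N'$.

### Case (i)

Let $|e|=1$ and $0<t<1$. For $\psi$ smooth away from $0$, integration by parts gives
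$$\frac{d}{dt}M_t\psi(e)=\frac t2\big\langle(1-|z|^2)\,\Delta\psi(e+tz)\big\rangle_{z\in B_1}.$$
By the Poisson formula, the mean of $|e+s\zeta|^{-n}$ over $|\zeta|=1$ is $(1-s^2)^{-1}$ for $0\le s<1$. By Jensen's inequality, the mean of $|e+s\zeta|^{\gamma-2}$ is at most $(1-s^2)^{-1}$ for $0\le\gamma<1$. Also
$$1-t^2|z|^2\ge(1-t^2)^{1-\gamma}(1-|z|^2)^\gamma.$$

Take $\psi=|x|^\gamma$ with $0<\gamma<1$. Put $c_\gamma=\frac12\langle(1-|z|^2)^{1-\gamma}\rangle_{B_1}$, which tends to $1/(n+2)$ as $\gamma\to0$. The facts above give
$$\frac d{dt}M_t\psi(e)\le\gamma(\gamma+n-2)\,c_\gamma\,t(1-t^2)^{\gamma-1}.$$
By convexity of $s\mapsto(1+s)^{-\gamma}$,
$$\frac d{dt}S_t\psi(e)=-\frac\gamma2(1-t^2)^{\gamma-1}\big[(1+t)^{1-\gamma}-(1-t)^{1-\gamma}\big]\le-\gamma(1-\gamma)\,t(1-t^2)^{\gamma-1}.$$
As $\gamma\to0$,
$$(n+2)c_\gamma(\gamma+n-2)-(p-2)(1-\gamma)\longrightarrow n-p<0.$$
So for a small $\gamma$ we have $T_t\psi(e)\le\psi(e)$ for all $t<1$, and for $t=1$ by continuity. By scaling, $|x-\xi|^\gamma$ is a supersolution for every radius function. It dominates $F_\xi$, which proves (16).

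### Case (ii)

Fix $\xi$, $\rho$ and $k$. Put $u=T_\rho^kF_\xi$ and $\omega(r)=\max_{\overline\Omega\cap\overline B(\xi,r)}u$. Choose $B(z,cr)\subset B(\xi,r)\setminus\Omega$, and set
$$\psi(x)=\big(cr/|x-z|\big)^{n-1},\qquad 2\delta=(c/2)^{n-1}.$$
The function $\psi$ is subharmonic away from $z$ and is a convex decreasing function of $|x-z|$. Hence $\psi\le T_\rho\psi$.

On $\overline\Omega$ we have $\psi\le1$. Moreover $\psi\ge2\delta$ where $|x-\xi|\le r$, and $\psi\le\delta$ where $|x-\xi|\ge5r$. Apply Lemma 2 with $G=\Omega\cap B(\xi,5r)$ and $X=\overline\Omega\cap\overline B(\xi,10r)$. It gives
$$u\le25r^2+\omega(10r)(1+\delta-\psi)\quad\text{on }X.$$
Thus $\omega(r)\le25r^2+(1-\delta)\omega(10r)$. Since $\omega\le1$, iteration proves (16).

### Case (iii)

Maz'ya's boundary estimate [HKM, Theorem 6.18] gives $C_0>0$ and $\gamma\in(0,\frac12)$ with the following property. Let $\zeta\in\partial\Omega$ and $R>0$. Let $h$ be $p$-harmonic in $G=\Omega\cap B(\zeta,R)$ with Sobolev boundary values $|x-\zeta|/R$. Then
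$$h(x)\le C_0(|x-\zeta|/R)^{2\gamma}.$$
By comparison, also $|x-\zeta|/R\le h\le1$.

Put $u=T_\rho^kF_\xi$. Since $F_\xi$ is $2$-Lipschitz on $\overline\Omega$, induction gives $0\le u-F_\xi\le C_kd$. So $(u-F_\xi)/d^\gamma$ attains its maximum $\lambda$ at some $x_0\in\Omega$.

Let $K>2$ and $0<s<\frac12$ be constants to be chosen, and suppose that $\lambda\ge16K$. Put $t=d(x_0)$ and $R=Kt$, and let $\zeta$ be a boundary point nearest to $x_0$. The subsolution
$$v=\frac{u-F_\xi(x_0)}{\lambda t^\gamma}$$
satisfies $v(x_0)=1$ and $v\le(d/t)^\gamma+\frac14$ in $G$.

If $x\in G$ is within distance $sR$ of $\partial G$, then either $d(x)\le sR$ or $h(x)\ge\frac12$. In both cases
$$v(x)-2K^\gamma h(x)\le(sK)^\gamma+\tfrac14.$$
Take $\Lambda_0=cs^{N'}$, with $c$ and $N'$ from Lemma 5. Then $\rho\le cs^{N'}R$ on $G$, and that lemma gives
$$1=v(x_0)\le2C_0K^{-\gamma}+(sK)^\gamma+\tfrac14+CsK^\gamma.$$
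This is false if we choose first $K$ large and then $s$ small. With these choices $\lambda<16K$, which proves (16). ∎

### Proof of Proposition C

Apply the computation of case (i) to $\psi=\log|x|$, for which $\Delta\psi=(n-2)|x|^{-2}$. For $n\ge3$ and $0<t<1$,
$$\frac d{dt}M_t\psi(e)\le\frac{(n-2)t}2\Big\langle\frac{1-|z|^2}{1-t^2|z|^2}\Big\rangle_{B_1}<\frac{(n-2)t}{(n+2)(1-t^2)},\qquad \frac d{dt}S_t\psi(e)=-\frac t{1-t^2}.$$
Since $p=n$, it follows that $T_\Lambda\psi(e)<0$. Therefore
$$T_\Lambda(|\cdot|^\gamma)(e)=1+\gamma T_\Lambda\psi(e)+O(\gamma^2)<1$$
for a small $\gamma\in(0,1)$.

As $\rho(x)=\Lambda|x|$ for $|x|\le\frac12$, the function $2\min(|x|,\frac12)^\gamma$ is a supersolution. It dominates $|x|^2$, so the origin is $\rho$-regular. If $|\xi|=1$, the affine function $2(1-x\cdot\xi)$ dominates $F_\xi$ and vanishes at $\xi$, so $\xi$ is $\rho$-regular too. By Lemma 3, (D) is solvable for all $f$. Finally, (W) fails at $0$ because a point has zero $n$-capacity. ∎

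## References

- [AH] D. R. Adams, L. I. Hedberg, *Function Spaces and Potential Theory*, Springer, 1996.
- [AL0] Á. Arroyo, J. G. Llorente, On the Dirichlet problem for solutions of a restricted nonlinear mean value property, arXiv:1411.4034.
- [AL] Á. Arroyo, J. G. Llorente, $p$-harmonic functions by way of intrinsic mean value properties, arXiv:2003.01210.
- [AKM] B. Avelin, T. Kuusi, G. Mingione, Nonlinear Calderón–Zygmund theory in the limiting case, *Arch. Ration. Mech. Anal.* 227 (2018), 663–714.
- [BBS] A. Björn, J. Björn, N. Shanmugalingam, The Perron method for $p$-harmonic functions in metric spaces, *J. Differential Equations* 195 (2003), 398–429.
- [BS] G. Barles, P. E. Souganidis, Convergence of approximation schemes for fully nonlinear second order equations, *Asymptotic Anal.* 4 (1991), 271–283.
- [CIMW] E. W. Chandra, M. Ishiwata, R. Magnanini, H. Wadade, Variational $p$-harmonious functions: existence and convergence to $p$-harmonic functions, arXiv:2101.02662.
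- [Di] E. DiBenedetto, $C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations, *Nonlinear Anal.* 7 (1983), 827–850.
- [GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
- [He] J. Heino, Uniform measure density condition and game regularity for tug-of-war games, arXiv:1510.04710.
- [HKM] J. Heinonen, T. Kilpeläinen, O. Martio, *Nonlinear Potential Theory of Degenerate Elliptic Equations*, Oxford, 1993.
- [HR] D. Hartenstine, M. Rudd, Perron's method for $p$-harmonious functions, *Electron. J. Differential Equations* 2016, No. 123.
- [KM] T. Kilpeläinen, J. Malý, The Wiener test and potential estimates for quasilinear elliptic equations, *Acta Math.* 172 (1994), 137–161.
- [Le] M. Lewicka, Random tug of war games for the $p$-Laplacian: $1<p<\infty$, arXiv:1810.03413.
- [Li] G. M. Lieberman, Boundary regularity for solutions of degenerate elliptic equations, *Nonlinear Anal.* 12 (1988), 1203–1219.
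- [LP] H. Luiro, M. Parviainen, Gradient walk and $p$-harmonic functions, arXiv:1605.05564.
- [MPR] J. J. Manfredi, M. Parviainen, J. D. Rossi, On the definition and properties of $p$-harmonious functions, *Ann. Sc. Norm. Super. Pisa* 11 (2012), 215–241.
- [PS] Y. Peres, S. Sheffield, Tug-of-war with noise: a game-theoretic view of the $p$-Laplacian, *Duke Math. J.* 145 (2008), 91–120.
- [To] P. Tolksdorf, Regularity for a more general class of quasilinear elliptic equations, *J. Differential Equations* 51 (1984), 126–150.
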